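\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\Ptc}{\Psi_{\rm tc}}
\newcommand{\bA}{\bar{A}}
\newcommand{\bF}{\bar{F}}
\newcommand{\bd}{\bar{d}}
\newcommand{\bdel}{\bar{\delta}}
\newcommand{\bnab}{\bar{\nabla}}
\newcommand{\musc}{(\mu{\rm sc})}
\newcommand{\gi}{{\rm (g.i.)}}
\newcommand{\pos}{{\rm (pos)}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
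\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hadamard states for the Yang-Mills equation]{A short construction of Hadamard states for the linearized Yang-Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Wrochna that the linearized Yang-Mills equation admits quasi-free Hadamard states. The proof applies to every globally hyperbolic spacetime and every smooth background solution.

We start from two-point functions given by an explicit formula in terms of the causal propagator. Solving the linearized Gauss constraint shows that they are gauge-invariant modulo a smooth kernel. A microlocal passage to the temporal gauge shows that they are positive modulo a smooth kernel. A single smooth correction, built from an orthogonal projection in $\ell^2$, then removes both errors.
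\end{abstract}

\maketitle

\section{Introduction}

Two-point functions with the Hadamard singularity are easy to produce on a globally hyperbolic spacetime, and the singularity determines them up to a smooth kernel. In a gauge theory the difficulty is to choose this smooth kernel. It must make the two-point functions gauge-invariant. It must also make them positive on observables, although the fiber metric is indefinite.

For the Yang-Mills equation linearized around a non-flat background, this problem was solved by G\'erard and Wrochna \cite{GW}. They fix the gauge exactly, by a projection on Cauchy data on whose range the two-point functions are positive. The construction of this projection leads to delicate infrared estimates. In this paper we show that it is enough to fix the gauge microlocally, because positivity modulo a smooth kernel can be made exact without losing gauge-invariance.

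\subsection*{Framework for gauge theories}
We use the subsidiary condition framework of \cite{HS,GW}. Let $\bA$ be the background connection, $V_0$ the complexified adjoint bundle and $V_1=T^*M\otimes V_0$. Let $P$ be the linearized Yang-Mills operator on $V_1$, and let $K=\bd$ be the covariant differential from $V_0$ to $V_1$. The operators
\[
D_0=K^*K,\qquad D_1=P+KK^*
\]
are normally hyperbolic, with causal propagators $G_0$, $G_1$. The physical phase space is
\[
\cV_P=\frac{\Ker K^*|_{\Gc}}{\Ran P|_{\Gc}},\qquad \overline{[v]}\,q_P\,[w]=\ii(v|G_1w),
\]
where $\Gc$ stands for smooth compactly supported sections.

\subsection*{Hadamard two-point functions}
By \emph{two-point functions} for $D_i$ we mean continuous operators $\lambda^\pm:\Gc(M;V_i)\to\Gamma(M;V_i)$ such that
\begin{equation}\label{eq:twopoint}
(\lambda^\pm)^*=\lambda^\pm,\qquad D_i\lambda^\pm=\lambda^\pm D_i=0,\qquad \lambda^+-\lambda^-=\ii G_i.
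\end{equation}
They are \emph{Hadamard} if they satisfy the first of the following conditions, where $\cN^\pm$ are the two halves of the light cone in $T^*M\setminus 0$. The other two conditions concern the case $i=1$.
\[
\begin{aligned}
\musc&\quad \WF'(\lambda^\pm)\subset\cN^\pm\times\cN^\pm,\\
\gi&\quad \lambda^\pm \text{ maps } \Ran K|_{\Gc}\text{ into }\Ran K|_{\mathcal{D}'},\\
\pos&\quad (v|\lambda^\pm v)\geq 0\ \text{ for } v\in\Ker K^*|_{\Gc}.
\end{aligned}
\]
Since $\lambda^\pm P=-\lambda^\pm KK^*$, condition $\gi$ ensures that the forms $(\cdot|\lambda^\pm\cdot)$ descend to $\cV_P$. By $\pos$ they are then non-negative, and their difference is $q_P$. Such a pair of forms is the pair of covariances of a unique quasi-free state on the CCR algebra of $(\cV_P,q_P)$, see \cite{AS,DG}. A state obtained in this way from Hadamard two-point functions is a \emph{Hadamard state}, as in \cite[Subsect.~3.4]{GW}.

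\subsection*{Main result}
We make the following assumptions.

\begin{hypothesis}\label{h1}
$(M,g)$ is a connected globally hyperbolic spacetime of dimension $1+d\geq2$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
$\bA$ is a smooth solution of the Yang-Mills equation on a principal bundle over $M$. The Lie algebra $\mathfrak{g}$ of the structure group carries an ${\rm Ad}$-invariant, positive definite scalar product.
\end{hypothesis}

For a trivial bundle one may replace the group by its identity component, so the condition on $\mathfrak{g}$ only says that it is a compact Lie algebra.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{h1} and \ref{h2}. Then there exist two-point functions $\lambda^\pm$ for $D_1$ that satisfy $\musc$, $\gi$ and $\pos$. In particular, the Yang-Mills equation linearized around $\bA$ admits quasi-free Hadamard states.
\end{theorem}

This contains both main theorems of \cite{GW}. There the bundle is trivial, and the Cauchy surface $\Sigma$ is either compact and parallelizable, or $\rr^d$ with $d\geq3$. In \cite[Thm.~1.1]{GW} the metric is ultra-static, with conditions at infinity on $g$ and $\bA$ if $\Sigma=\rr^d$. In \cite[Thm.~1.2]{GW} the metric is general, but $\dim M\leq4$ and $\bA$ is space-compact. None of these restrictions is needed below.

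\subsection*{Known results}
Hadamard states for the Maxwell field were constructed under various conditions on the spacetime in \cite{FP,DS,FiS}, and on general globally hyperbolic spacetimes by Murro and Schmid \cite{MS}. Hollands \cite{Hol} treated Yang-Mills fields around $\bA=0$, for compact $\Sigma$ with vanishing first cohomology. Recently Costeri, Murro, Schmid and Singh \cite{CMSS} treated all \emph{flat} backgrounds. The proofs in \cite{MS,CMSS} combine a deformation of the metric, a Hodge decomposition on complete manifolds and a pseudodifferential construction on Cauchy data. For linearized gravity we refer to \cite{G,GMW}.

For non-flat backgrounds, the only proof we know of is the one in \cite{GW}; its states are carried over to the BRST framework in \cite{WZ}. It uses a deformation of the spacetime, global existence for the non-linear Yang-Mills equation, a parametrix for the Cauchy problem, a Hardy inequality, and operator classes with infrared cutoffs. We use none of these, and no result of \cite{GW}. Our tools are the basic theory of wave equations, the symbolic calculus of properly supported pseudodifferential operators, Fredholm theory on compact manifolds, and the series expansion of smooth kernels.

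\subsection*{Summary of the construction}
Let $\chi(t)$ increase from $0$ to $1$, and put $C_i=\ii^{-1}[D_i,\chi]$. Then $\ii G_i=G_i^*C_iG_i$. Inserting a pseudodifferential cutoff to $\cN^\pm$ next to $C_i$ gives Hadamard two-point functions $\mu_i^\pm$. We then proceed in three steps.
\begin{enumerate}
\item We show that $\mu_1^\pm$ are gauge-invariant modulo a smooth bisolution. For this we solve the Gauss constraint in smooth sections, with no condition at infinity. On $\rr^d$ this is an ordinary differential equation, which is why no infrared problem appears.
\item We show that $\mu_1^\pm$ are positive on observables modulo smooth bisolutions. The covariant time derivative is elliptic on the light cone, so the temporal gauge can be reached microlocally. In that gauge the fiber metric is positive and the charge is a square.
\item We factor the errors through $\ell^2$ and cancel the gauge error. We then add a large multiple of the projection orthogonal to the gauge directions. Positivity follows by optimizing along each gauge orbit.
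\end{enumerate}

Several ideas come from earlier work. Restoring gauge-invariance with a generalized inverse and a hermitian smooth correction is the scheme of \cite[Subsect.~3.4]{GW}. A microlocal gauge condition, imposed on Cauchy data, is used for gravity by G\'erard \cite{G}. Spacetime cutoffs to $\cN^\pm$ are a familiar device, see e.g.\ \cite{St}, and the smoothness argument in Prop.~\ref{prop:gi} is that of Radzikowski \cite{Rad}. For definite fiber metrics, positivity modulo smooth kernels goes back to \cite{DH,IS}. Fewster and Strohmaier \cite{FeS} make it exact by dominating a smooth kernel with a positive one, and Lemma \ref{lem:factor} is a variant of their Lemma 6. What we add is the spacetime argument of step (2) and the gauge-invariant domination of step (3).

\subsection*{Outlook}
The correction in step (3) is not canonical. We make no claim about the purity of the states, their symmetries, or their growth at infinity. The Yang-Mills structure enters mainly through Lemma \ref{lem:L} and Prop.~\ref{prop:pos}, and it would be interesting to find analogues of these for linearized gravity.

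\subsection*{Structure of the paper}
Sect.~\ref{sec:classical} recalls the classical theory and solves the constraint. Steps (1) and (2) are carried out in Sect.~\ref{sec:had}, and step (3) in Sect.~\ref{sec:proof}. Appendix \ref{app} is needed only for non-compact Cauchy surfaces other than $\rr^d$, which are not considered in \cite{GW}.

\section{Classical gauge field theory}\label{sec:classical}

\subsection{Notation}
By \cite{BS} we can write $M=\rr_t\times\Sigma$ and $g=-\beta\,dt^2+h_t$, where $\beta>0$ and the level sets of $t$ are spacelike Cauchy surfaces. We identify $\Sigma$ with $\{t=0\}$ and set $h=h_0$, $n=\beta^{-1/2}\partial_t$. If $O\subset M$ is compact, then its causal shadow $J(O)=J^+(O)\cup J^-(O)$ meets each slab $\{|t|\leq t_0\}$ in a compact set.

For a covector $\xi$ we put $\tau=\xi(\partial_t)$, so that $\ii^{-1}\partial_t$ has symbol $\tau$. We set
\[
\cN^\pm=\{(x,\xi):\ g^{-1}(\xi,\xi)=0,\ \pm\tau>0\},\qquad \cN=\cN^+\cup\cN^-.
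\]

We write $\Gamma$ and $\Gc$ for smooth and test sections, and $\mathcal{D}'$ and $\mathcal{E}'$ for distributional and compactly supported distributional sections. The space $\Gamma$ has its usual Fr\'echet topology. The fiber product of $V_0$ is positive definite, and $V_1$ carries its tensor product with $g^{-1}$. Integration over $M$ gives the hermitian forms $(\cdot|\cdot)$, anti-linear in the first argument, to which formal adjoints refer.

\subsection{Linearized Yang-Mills}
Let $\bnab$ be the connection induced by $\bA$ and the Levi-Civita connection. Let $\bd$ be the covariant exterior differential, $\bdel=\bd^{\,*}$, and $\bF$ the curvature of $\bA$. The Yang-Mills equation is $\bdel\bF=0$, and its linearization is
\[
(Pu)_\nu=(\bdel\bd u)_\nu+[\bF_{\mu\nu},u^\mu].
\]
We have $P^*=P$, because $\bF$ is antisymmetric and $\mathfrak g$ acts by skew-adjoint maps. From $\bd\bd f=[\bF,f]$ we get $PKf=[\bdel\bF,f]=0$. Hence
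\begin{equation}\label{eq:alg}
PK=0,\qquad K^*P=0,\qquad D_1K=KD_0,\qquad K^*D_1=D_0K^*.
\end{equation}
Both $D_0$ and $D_1$ are formally self-adjoint, with principal symbol $g^{-1}(\xi,\xi)\one$.

\subsection{Propagators}
Let $\Sol(D_i)$ be the kernel of $D_i$ in $\Gamma(M;V_i)$, with no condition on supports. We use the following standard facts for $D=D_i$. See \cite[Ch.~3]{BGP} for the first two, and \cite{DH,SV,IS} for the third.
\begin{enumerate}
\item The map $u\mapsto(u|_\Sigma,\bnab_nu|_\Sigma)$ is an isomorphism of Fr\'echet spaces from $\Sol(D)$ onto $\Gamma(\Sigma;V_i\oplus V_i)$. (Finite propagation speed reduces this to compactly supported data.)
\item For $v\in\Gc$, the equation $Du=v$ has a unique solution $G_{\rm ret}v$, resp.\ $G_{\rm adv}v$, supported in the causal future, resp.\ past, of a compact set. The operator $G=G_{\rm ret}-G_{\rm adv}:\Gc\to\Gamma$ is continuous, $\supp Gv\subset J(\supp v)$, $DG=GD=0$ and $G^*=-G$.
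\item $\WF'(G)\subset(\cN^+\times\cN^+)\cup(\cN^-\times\cN^-)$.
\end{enumerate}
By \eqref{eq:alg} and uniqueness, $K^*G_1=G_0K^*$. It will be convenient to work on the space
\[
\cZ=\{v\in\Gc(M;V_1):\ K^*v\in D_0\Gc(M;V_0)\},
\]
which contains both $\Ker K^*|_{\Gc}$ and $\Ran K|_{\Gc}$. For $v\in\cZ$ we have
\begin{equation}\label{eq:Z1}
K^*G_1v=0,\qquad PG_1v=0,
\end{equation}
and
\begin{equation}\label{eq:Z2}
(v|Kf)=0\quad\text{ for all } f\in\mathcal{D}'(M;V_0)\text{ with }D_0f=0.
\end{equation}

\subsection{The constraint}
By \eqref{eq:alg}, $K^*$ maps $\Sol(D_1)$ to $\Sol(D_0)$. We need a generalized inverse of this map.

\begin{lemma}\label{lem:L}
There is a continuous linear map $L:\Sol(D_0)\to\Sol(D_1)$ such that
\[
K^*LK^*=K^*\quad\text{ on }\Sol(D_1).
\]
If $\Sigma$ is not compact, one can take $K^*L=\one$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\bd_\Sigma$, $\bdel_\Sigma$ be the covariant differential and codifferential of $(\Sigma,h)$. We claim that there is a continuous linear map $L_\Sigma:\Gamma(\Sigma;V_0)\to\Gamma(\Sigma;T^*\Sigma\otimes V_0)$ such that $\one-\bdel_\Sigma L_\Sigma$ has finite rank, and vanishes if $\Sigma$ is not compact.

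If $\Sigma$ is compact, we take $\bd_\Sigma$ composed with the Green operator of the elliptic self-adjoint operator $\bdel_\Sigma\bd_\Sigma$. Otherwise we note that in coordinates the equation $\bdel_\Sigma e=f$ reads
\begin{equation}\label{eq:div}
\sum_{j=1}^d(\partial_j+{\rm ad}\,\bA_j)\,y^j=-|h|^{1/2}f,\qquad y^j=|h|^{1/2}h^{jk}e_k.
\end{equation}
If $\Sigma$ is diffeomorphic to $\rr^d$, we put $y^j=0$ for $j\geq2$ and solve the linear ordinary differential equation for $y^1$ with $y^1=0$ on $\{x^1=0\}$. The remaining non-compact $\Sigma$ are treated in Appendix \ref{app}.

{\it Step 2.} Let $u\in\Sol(D_1)$ vanish on $\Sigma$. Let $f_0=(\bnab_nu)(n)$ on $\Sigma$, and let $e$ be the pullback of $\bnab_nu$ to $\Sigma$. The tangential derivatives of $u$ vanish on $\Sigma$, so there $K^*u=-\bnab^\mu u_\mu=f_0$, and $n\lrcorner\,\bd u$ pulls back to $e$. Since $KK^*u=-Pu$, we also have on $\Sigma$
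\[
\bnab_nK^*u=-(\bdel\bd u)(n)=\bdel_\Sigma e.
\]
The last equality is Gauss' law $(\bdel w)(n)=-\bdel_\Sigma(n\lrcorner\,w)$ for $2$-forms $w$. Thus $K^*u$ has Cauchy data $(f_0,\bdel_\Sigma e)$.

Given $f\in\Sol(D_0)$ with Cauchy data $(f_0,f_1)$, let $L_0f$ be the solution $u$ as above with $e=L_\Sigma f_1$. Then $L_0$ is continuous and $p=\one-K^*L_0$ has finite rank. If $\Sigma$ is not compact, then $p=0$ and we are done. In general, choose a linear map $L_1:\Ran p\to\Sol(D_1)$ with $K^*L_1=\one$ on $\Ran p\cap K^*\Sol(D_1)$, and put $L=L_0+L_1p$. If $f\in K^*\Sol(D_1)$, then $pf\in K^*\Sol(D_1)$, hence $K^*Lf=(f-pf)+pf=f$.
\end{proof}

\section{Hadamard two-point functions}\label{sec:had}

\subsection{Preparations}
We use the standard symbolic calculus \cite[Sect.~18.1]{H3}. Let $\Psi$ be the class of properly supported classical pseudodifferential operators on $M$, acting between vector bundles, such that $t-t'$ is bounded on the support of the kernel. Cutting off a kernel near the diagonal puts any classical operator in $\Psi$, at the cost of a smoothing error. Let $\Ptc\subset\Psi$ be the ideal of operators for which $t$ and $t'$ are both bounded on the support of the kernel.

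We denote by $\WF(X)$ the microsupport of $X\in\Psi$, and write
\[
X\equiv X'\quad\text{ if }\quad\WF(X-X')\cap\cN=\emptyset.
\]
This relation is compatible with products and adjoints.

On each bundle we fix a microlocal partition of unity $Q^++Q^-=\one$, with $Q^\pm\in\Psi$ of order $0$ and $\WF(Q^\pm)\cap\cN^\mp=\emptyset$. Microlocally, $Q^\pm$ equals $\one$ near $\cN^\pm$ and $0$ near $\cN^\mp$. Therefore
\begin{equation}\label{eq:Q}
Q^{\pm*}\equiv Q^\pm\equiv(Q^\pm)^2,\qquad Q^\pm X\equiv XQ^\pm\quad\text{ for all }X\in\Psi.
\end{equation}

By a \emph{smooth bisolution} we mean an operator $r$ on sections of $V_1$ that has a smooth kernel and satisfies $D_1r=rD_1=0$.

\begin{lemma}\label{lem:wf}
Let $X\in\Ptc$ act on $V_i$. Then $G_i^*XG_i:\Gc\to\Gamma$ is continuous and is annihilated by $D_i$ on both sides. If $\WF(X)\cap\cN^\mp=\emptyset$, then
\[
\WF'(G_i^*XG_i)\subset\cN^\pm\times\cN^\pm.
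\]
In particular, $G_1^*XG_1$ is a smooth bisolution if $X\equiv0$.
\end{lemma}

\begin{proof}
For test sections supported in a fixed compact set $O$, only the part of $J(O)$ in a fixed slab contributes. This part is compact, so $XG_i:\Gc\to\Gc$ is continuous, which gives the first claim. For the same reason, over $O\times O$ we may assume that $X$ has a compactly supported kernel. The wave front sets of $G_i$ and $X$ contain no point at which one of the two covectors vanishes. The composition rule \cite[Thm.~8.2.14]{H1} therefore gives
\[
\WF'(G_i^*XG_i)\subset\WF'(G_i)\circ\{(z,z):z\in\WF(X)\}\circ\WF'(G_i),
\]
and the other claims follow from the bound on $\WF'(G_i)$.
\end{proof}

\subsection{Construction of two-point functions}
Fix a real function $\varphi\in C_{\rm c}^\infty(\rr)$ with $\int\varphi^2=1$, and let $\chi(t)=\int_{-\infty}^t\varphi^2$. The differential operators $C_i=\ii^{-1}[D_i,\chi]$ are formally self-adjoint and belong to $\Ptc$.

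\begin{proposition}\label{prop:mu}
For $i=0,1$, the operators
\[
\mu_i^\pm=\pm\tfrac12\,G_i^*\big(C_iQ^\pm+Q^{\pm*}C_i\big)G_i
\]
are Hadamard two-point functions for $D_i$.
\end{proposition}

\begin{proof}
We drop the index $i$. In view of Lemma \ref{lem:wf}, we only have to check that $\mu^+-\mu^-=G^*CG$ equals $\ii G$. Let $u=Gv$ with $v\in\Gc$. The section
\[
w=[D,\chi]u=D(\chi u)=-D((1-\chi)u)
\]
has compact support, and by uniqueness $G_{\rm ret}w=\chi u$, $G_{\rm adv}w=-(1-\chi)u$. Hence $G[D,\chi]G=G$, and we conclude using $G^*=-G$.
\end{proof}

\subsection{Gauge-invariance modulo smooth kernels}

\begin{proposition}\label{prop:gi}
There exist a smooth bisolution $r$ and operators $\nu^\pm:\Gc(M;V_0)\to\mathcal{D}'(M;V_0)$ such that
\[
(\mu_1^\pm-r)K=K\nu^\pm,\qquad D_0\nu^\pm=0.
\]
\end{proposition}

\begin{proof}
Since $K^*G_1=G_0K^*$, the operator
\[
R=K^*\mu_1^\pm-\mu_0^\pm K^*
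\]
is the same for both signs. Its primed wave front set thus lies in both $\cN^+\times\cN^+$ and $\cN^-\times\cN^-$, so its kernel is smooth. By \eqref{eq:alg} we have $D_0R=0$ and $RD_1=0$. In particular, $R$ maps $\mathcal{E}'(M;V_1)$ continuously to $\Sol(D_0)$. With $L$ as in Lemma \ref{lem:L}, the operator $LR$ maps $\mathcal{E}'(M;V_1)$ continuously to $\Sol(D_1)$, so it is a smooth bisolution. On test sections, $K^*LK^*\mu_1^\pm=K^*\mu_1^\pm$ gives
\[
K^*(\mu_1^\pm-LR)=K^*L\mu_0^\pm K^*.
\]
We take adjoints and set $r=(LR)^*$, $\nu^\pm=(K^*L\mu_0^\pm)^*$. Finally, $D_0\nu^\pm=0$ because $\mu_0^\pm D_0=0$.
\end{proof}

\subsection{Positivity modulo smooth kernels}

\begin{proposition}\label{prop:pos}
There exist smooth bisolutions $r^\pm$ such that
\[
(v|\mu_1^\pm v)\geq(v|r^\pm v)\quad\text{ for all }v\in\cZ.
\]
\end{proposition}

\begin{proof}
For $X,X'\in\Ptc$ acting on $V_1$, let us write $X\sim X'$ if
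\[
X-X'\equiv X_1P+PX_2+X_3K^*+KX_4\quad\text{ for some }X_j\in\Ptc.
\]
In this case, by \eqref{eq:Z1} and Lemma \ref{lem:wf}, the form of $G_1^*(X-X')G_1$ agrees on $\cZ$ with that of a smooth bisolution. By \eqref{eq:Q}, $X\sim X'$ implies $XQ^\pm\sim X'Q^\pm$. Moreover $\frac12(C_1Q^\pm+Q^{\pm*}C_1)\equiv C_1Q^\pm$. It is therefore enough to find operators $W^\pm\in\Ptc$, from $V_1$ to a bundle with \emph{positive definite} fiber product, such that
\begin{equation}\label{eq:goal}
\pm C_1Q^\pm\sim W^{\pm*}W^\pm.
\end{equation}

{\it Step 1: the temporal gauge.} Let $\iota u=u(\partial_t)$ for $u\in V_1$, and let $V_{\rm s}=\Ker\iota$ be the bundle of spatial $1$-forms. Its fiber product is positive definite. Let $Y:V_1\to V_{\rm s}$ be the orthogonal projection $Yu=u-dt\otimes\iota u$, so that $Y^*$ is the inclusion.

The operator $\iota K=\bnab_{\partial_t}$ has principal symbol $\ii\tau$, which does not vanish on $\cN$. Hence there is $E\in\Psi$ with $\iota KE\equiv\one$. Put
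\[
T=\one-KE\iota.
\]
Then $\iota T\equiv0$, that is, $T\equiv Y^*YT$. Moreover $PT=T^*P=P$ by \eqref{eq:alg}. Using \eqref{eq:alg} once more, we get
\[
T^*[P,\chi]T=P\chi T-T^*\chi P=[P,\chi]+P[K,\chi]E\iota+(E\iota)^*[K^*,\chi]P.
\]
We also have $[D_1,\chi]=[P,\chi]+K[K^*,\chi]+[K,\chi]K^*$. All commutators with $\chi$ here belong to $\Ptc$. Therefore
\begin{equation}\label{eq:step1}
C_1\sim\ii^{-1}[P,\chi]\sim\ii^{-1}T^*[P,\chi]T\equiv\ii^{-1}(YT)^*\,Y[P,\chi]Y^*\,(YT).
\end{equation}

{\it Step 2: the charge on spatial forms.} Since $P$ has order $2$ and $\chi'=\varphi^2$,
\[
[P,\chi]=\chi'[P,t]+\tfrac12\chi''[[P,t],t]=\varphi[P,t]\varphi.
\]
So \eqref{eq:step1} becomes
\begin{equation}\label{eq:step2}
C_1\sim(\varphi YT)^*B(\varphi YT),\qquad B=\ii^{-1}Y[P,t]Y^*.
\end{equation}
The operator $B$ acts on $V_{\rm s}$, is formally self-adjoint and has order $1$. The principal symbol of $P$ is $g^{-1}(\xi,\xi)\one-\xi\otimes\xi^\sharp$. Applying $-\partial_\tau$ gives the principal symbol of $\ii^{-1}[P,t]$, namely
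\[
2\beta^{-1}\tau\,\one+dt\otimes\xi^\sharp+\xi\otimes dt^\sharp.
\]
As $Y$ annihilates $dt$ and $dt^\sharp$ annihilates $V_{\rm s}$, the principal symbol of $B$ is $2\beta^{-1}\tau\,\one$.

{\it Step 3: the square root.} Fix a sign. The principal symbol of $\pm B$ is positive on $\cN^\pm$. We can thus add to $\pm B$ a formally self-adjoint operator, with microsupport disjoint from $\cN^\pm$, so that the sum $\tilde B\in\Psi$ has a scalar principal symbol $b>0$ on all of $T^*M\setminus0$.

There is $S\in\Psi$ of order $\frac12$ with $\tilde B=S^*S$ modulo a smoothing operator. Indeed, start from any $S$ with principal symbol $b^{1/2}$. If $\tilde B-S^*S$ has order $m\leq0$, then its principal symbol $s$ is hermitian. Adding to $S$ an operator with principal symbol $\frac12b^{-1/2}s$ lowers this order to $m-1$. An asymptotic sum of the corrections gives the required $S$.

By \eqref{eq:Q} we have $\pm BQ^\pm\equiv\tilde BQ^\pm\equiv(SQ^\pm)^*(SQ^\pm)$. Multiplying \eqref{eq:step2} by $\pm Q^\pm$, we obtain \eqref{eq:goal} with $W^\pm=SQ^\pm\varphi YT$.
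\end{proof}

\section{Proof of Thm.~\ref{thm:main}}\label{sec:proof}

\subsection{Factorization of smooth bisolutions}
We use the following result of Grothendieck, see \cite[Thms.~45.1, 51.6]{Tr}. Every operator on $V_1$ with smooth kernel can be written as
\begin{equation}\label{eq:groth}
\sum_jc_j\,f_j\,(f_j'|\,\cdot\,),\qquad c_j\geq0,\quad\sum_jc_j<\infty,\quad f_j,f'_j\to0\text{ in }\Gamma(M;V_1).
\end{equation}

\begin{lemma}\label{lem:factor}
Given finitely many smooth bisolutions, there is a linear map $\Phi:\Gc(M;V_1)\to\ell^2$ with the following properties.
\begin{enumerate}
\item For every bounded operator $a$ on $\ell^2$, the form $(\Phi v|a\Phi w)_{\ell^2}$ is that of a smooth bisolution, denoted $\Phi^*a\Phi$.
\item Each of the given bisolutions equals $\Phi^*a\Phi$ for some bounded $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each given bisolution as in \eqref{eq:groth}. Sending a section to the solution with the same Cauchy data defines a continuous projection of $\Gamma(M;V_1)$ onto $\Sol(D_1)$. Applying it in either variable leaves a bisolution unchanged, so we may assume that $f_j,f_j'\in\Sol(D_1)$.

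List all the sections $c_j^{1/2}f_j$ and $c_j^{1/2}f'_j$, for all the given bisolutions, as one sequence $(u_k)$. Put $\Phi v=((u_k|v))_k$. Every continuous seminorm of $\Gamma(M;V_1)$ is square summable on $(u_k)$. Hence $x\mapsto(u_k(x))_k$ is a smooth $\ell^2$-valued solution of $D_1u=0$, which gives (1). In (2) we take for $a$ the partial isometry that sends the coordinate of $c_j^{1/2}f'_j$ to that of $c_j^{1/2}f_j$, for the bisolution in question.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
We apply Lemma \ref{lem:factor} to the bisolutions of Props.~\ref{prop:gi} and \ref{prop:pos}, and write
\[
r=\Phi^*a\Phi,\qquad r^\pm=\Phi^*a^\pm\Phi.
\]
Let $\Pi$ be the orthogonal projection of $\ell^2$ onto the closure of $\Phi K\Gc(M;V_0)$.

For $f,f'\in\Gc(M;V_0)$ we have $Kf'\in\cZ$. So Prop.~\ref{prop:gi} and \eqref{eq:Z2} give
\[
(\Phi Kf'|a\Phi Kf)_{\ell^2}=(Kf'|\mu_1^+Kf).
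\]
The right-hand side is a hermitian form, hence $\Pi a\Pi$ is self-adjoint. It follows that
\[
\hat a=a\Pi+\Pi a^*-\Pi a\Pi
\]
is self-adjoint and satisfies $\hat a\Pi=a\Pi$. We put $c=\|\hat a\|+\|a^+\|+\|a^-\|$ and define
\[
\lambda^\pm=\mu_1^\pm+\Phi^*\big(c(\one-\Pi)-\hat a\big)\Phi.
\]
It remains to check the required conditions.

\smallskip
{\it The Hadamard property.} We have added the same self-adjoint smooth bisolution to $\mu_1^+$ and $\mu_1^-$. So \eqref{eq:twopoint} and $\musc$ follow from Prop.~\ref{prop:mu}.

\smallskip
{\it Gauge-invariance.} Since $\Phi K=\Pi\Phi K$ and $\hat a\Pi=a\Pi$, we have
\begin{equation}\label{eq:gi}
\lambda^\pm K=(\mu_1^\pm-r)K=K\nu^\pm.
\end{equation}
This proves $\gi$.

\smallskip
{\it Positivity.} For $v\in\cZ$, Prop.~\ref{prop:pos} and the choice of $c$ give
\[
(v|\lambda^\pm v)\geq-c\|\Phi v\|^2+c\|(\one-\Pi)\Phi v\|^2=-c\|\Pi\Phi v\|^2.
\]
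Now replace $v$ by $v+Kf\in\cZ$, where $f\in\Gc(M;V_0)$. By \eqref{eq:gi}, \eqref{eq:Z2} and the self-adjointness of $\lambda^\pm$, the left-hand side does not change. Thus
\[
(v|\lambda^\pm v)\geq-c\,\inf_f\|\Pi\Phi v+\Phi Kf\|^2=0,
\]
since the vectors $\Phi Kf$ are dense in $\Ran\Pi$. As $\Ker K^*|_{\Gc}\subset\cZ$, this proves $\pos$ and completes the proof of the theorem. \qed

\begin{remark}
If $\Sigma$ is not compact, we can take $K^*L=\one$, and then $\nu^\pm=\mu_0^\pm$. In this case \eqref{eq:gi} is the intertwining relation $\lambda^\pm K=K\mu_0^\pm$ between Hadamard two-point functions for $D_1$ and $D_0$.
\end{remark}

\appendix

\section{The constraint on a general non-compact Cauchy surface}\label{app}

We complete Step 1 in the proof of Lemma \ref{lem:L}. The argument is the classical one for the vanishing of the top de Rham cohomology of an open manifold: the source is pushed to infinity along chains of charts.

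\begin{lemma}
If $\Sigma$ is connected and not compact, then $\bdel_\Sigma:\Gamma(\Sigma;T^*\Sigma\otimes V_0)\to\Gamma(\Sigma;V_0)$ has a continuous linear right inverse.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $U\cong\rr^d$ be a chart and $U'\subset U$ a non-empty open set. We claim that each $f\in\Gc(U;V_0)$ can be written as $f=\bdel_\Sigma e+f'$, with $e\in\Gc(U)$ and $f'\in\Gc(U')$ depending linearly and continuously on $f$.

Choose a closed box $I_1\times\dots\times I_d\subset U'$. Let $\theta(x^1)$ be smooth, equal to $1$ to the left of $I_1$ and to $0$ to its right. Let $F=-|h|^{1/2}f$, as in \eqref{eq:div}. Let $y_<$ and $y_>$ be the solutions of $(\partial_1+{\rm ad}\,\bA_1)y=F$ that vanish for $x^1\ll0$ and $x^1\gg0$ respectively. Then $y^1=\theta y_<+(1-\theta)y_>$ has compact support, and
\[
F-(\partial_1+{\rm ad}\,\bA_1)y^1=\theta'(y_>-y_<).
\]
This remainder is supported in $\{x^1\in I_1\}$, and its support in the other variables is no larger than that of $F$. Repeating the operation in $x^2,\dots,x^d$ proves the claim.

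{\it Step 2.} Take a locally finite cover of $\Sigma$ by relatively compact charts $U_j\cong\rr^d$, and join two indices if the charts meet. The resulting graph is connected, infinite and locally finite. Exhaust it by finite sets $\emptyset=\Lambda_0\subset\Lambda_1\subset\cdots$. Let $N(j)$ be the largest $N$ such that $j$ lies in an infinite component of the complement of $\Lambda_N$. Each such complement has finitely many components, so $N(j)\to\infty$. By K\"onig's lemma there is an infinite self-avoiding path $j=j_0,j_1,\dots$ outside $\Lambda_{N(j)}$. Every index lies on only finitely many of these paths.

Write $f=\sum_jf_{j,0}$ using a partition of unity subordinate to $(U_j)$. By Step 1 we define recursively
\[
f_{j,m}=\bdel_\Sigma e_{j,m}+f_{j,m+1},\qquad e_{j,m}\in\Gc(U_{j_m}),\quad f_{j,m+1}\in\Gc(U_{j_m}\cap U_{j_{m+1}}).
\]
The supports of these sections form a locally finite family, uniformly in $f$. Hence $L_\Sigma f=\sum_{j,m}e_{j,m}$ is linear and continuous in $f$, and summing over $j,m$ gives $\bdel_\Sigma L_\Sigma f=f$.
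\end{proof}

\end{document}
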